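# Integral rigidity for Hopf algebras of parking functions and decorated planar trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a free and cofree Hopf algebra over $\mathbb Z$ is self-dual and determined by its Hilbert series $h$ whenever $(h-1)/h^2$ has non-negative coefficients. No bidendriform structure and no poset is assumed. The numerical hypothesis is unnecessary over any field, but it cannot be dropped over $\mathbb Z$: there is a free and cofree Hopf algebra over $\mathbb Z$ that is not self-dual.

The theorem applies to the Hopf algebras $\mathsf{TSym}$, $\mathsf{STSym}$ and $\mathsf{PSym}$ of Bergeron, González D'León, Li, Pang and Vargas. For these we also construct bases indexed by decorated forests. We obtain explicit integral self-dualities, an explicit isomorphism $\mathsf{PSym}\to\mathsf{PQSym}$ and an explicit embedding $\mathsf{STSym}\to\mathsf{WQSym}$. This solves three problems posed by those authors.

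## 1. Introduction

A combinatorial Hopf algebra is often determined by very little data. For instance, the Malvenuto–Reutenauer algebra $\mathfrak S\mathsf{Sym}$ of permutations and the Loday–Ronco algebra of binary trees are both free and cofree. Foissy [F12] showed that, over a field of characteristic different from $2$, any such Hopf algebra is self-dual and is determined by its Hilbert series. He had earlier reached the same conclusions for bidendriform bialgebras over a field [F07].

Bergeron, González D'León, Li, Pang and Vargas [BGLPV] introduced Hopf algebras $\mathsf{TSym}$, $\mathsf{STSym}$ and $\mathsf{PSym}$ on planar trees, generalized Stirling permutations and parking functions. From Foissy's results they deduced that the last two are free, cofree and self-dual, and that $\mathsf{PSym}$ is isomorphic to the algebra $\mathsf{PQSym}$ of Novelli and Thibon [BGLPV, Theorems 1.3 and 1.4]. Using posets, they gave all three a monomial basis with deconcatenation coproduct, positive product and sign-coherent antipode [BGLPV, Theorem 1.7]. They asked whether $\mathsf{TSym}$ is free and self-dual. Over a field this follows from work of Catoire [C23], who identified its dual, up to opposites, with a bidendriform bialgebra.

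All these algebras have integer structure constants, whereas the isomorphisms above are defined over a field and are not explicit. We address both points.

### 1.1. Rigidity over the integers

**Theorem 1.1** (Corollary 3.5). *Let $\mathcal H$ be a free and cofree Hopf algebra over $\mathbb Z$ with Hilbert series $h$. Suppose that $(h-1)/h^2$ has non-negative coefficients. Then:*

1. *every free and cofree Hopf algebra over $\mathbb Z$ with Hilbert series $h$ is isomorphic to $\mathcal H$;*
2. *$\mathcal H$ has a symmetric Hopf pairing of determinant $\pm1$ in every degree;*
3. *$\mathcal H$ has a $\mathbb Z$-basis indexed by words, in which the coproduct is deconcatenation, the product has non-negative coefficients, and all terms in the antipode of a word of length $k$ have sign $(-1)^k$.*

The Hilbert series of every bidendriform bialgebra satisfies the hypothesis [F07]. Part (3) gives the three properties of [BGLPV, Theorem 1.7] without any poset axioms, although the basis need not be their monomial basis.

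Some hypothesis on $h$ is necessary, because Foissy's theorem is false over $\mathbb Z$.

**Theorem 1.2** (Theorems 3.3 and 3.6). *Over any field, including fields of characteristic $2$, a free and cofree Hopf algebra is self-dual and is determined by its Hilbert series. Over $\mathbb Z$ there is a free and cofree Hopf algebra that is not isomorphic to its graded dual.*

The obstruction appears in degree $5$ and lies in $(\mathbb Z/15)^\times/\{\pm1\}$.

### 1.2. Forest bases and explicit isomorphisms

Sections 5.3, 5.4 and 6.3 of [BGLPV] each end with a problem asking for an explicit map. Our third result supplies these maps.

**Theorem 1.3** (Proposition 4.1, Theorems 5.1 and 6.3). *Each of $\mathsf{TSym}$, $\mathsf{STSym}$, $\mathsf{PSym}$, $\mathsf{WQSym}$ and $\mathsf{PQSym}$ satisfies the hypotheses of Theorem 1.1. Each has a $\mathbb Z$-basis $\{B_U\}$, given by (3.1) and (3.2) and indexed by decorated forests, with the following properties.*

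1. *The number of pictures between $U$ and $V$ defines a unimodular symmetric Hopf pairing $\langle B_U,B_V\rangle$.*
2. *The map $B_U\mapsto B_U$ is a Hopf embedding $\mathsf{STSym}\to\mathsf{WQSym}$ that splits the natural projection.*
3. *The map $B_U\mapsto B_{\varphi(U)}$ is a Hopf isomorphism $\mathsf{PSym}\to\mathsf{PQSym}$, where $\varphi$ is the bijection (6.1) between decorations.*

By extension of scalars, these statements hold over every commutative ring.

**Remark 1.4.** The forest algebra and its pairing are due to Foissy [F02], and building isomorphisms one degree at a time follows [F12]. Formula (3.1) is a version of Ronco's dendriform Eulerian idempotent [R02]. Pairs of operations like those of Section 3.1, called duplicial, were applied to parking functions in [F12b]. Explicit self-dualities of $\mathsf{WQSym}$ are due to Vargas and to Mlodecki (see [M24]), and our bijection $\varphi$ is modeled on Mlodecki's exchange of two factorizations. For the cocommutative analogue of [F12] in characteristic zero, see [AGGSZ].

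Section 2 recalls the forest algebra. Section 3 lists our axioms and states the general theorems. Sections 4, 5 and 6 treat planar trees, generalized Stirling permutations and parking functions. The general theorems are proved in Section 7.

## 2. Background

### 2.1. Notations

The base ring is $\mathbb Z$ unless a field is specified. Hopf algebras are graded and connected, each $\mathcal H_n$ is free of finite rank, and morphisms preserve degree. We write $\mathcal H_+$ for the part of positive degree and $\mathcal S$ for the antipode. We put $\Delta_+(a)=\Delta(a)-a\otimes1-1\otimes a$, and $\Delta_+^{[k]}$ is its iterate with $k$ tensor factors. The primitive elements of degree $n$ form $\operatorname{Prim}_n$, and $A_n=(\mathcal H_+^2)_n$.

We call $\mathcal H$ **free** if it is a tensor algebra on a graded free module, and **cofree** if it is a tensor coalgebra with deconcatenation. Graded duality exchanges the two notions. The Hopf subalgebra generated in degrees at most $n$ is denoted $\mathcal H_{\langle n\rangle}$.

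### 2.2. Hopf algebra of decorated forests

Let $D$ be a set graded in positive degrees and finite in each degree. A **forest** is a sequence of plane rooted trees with vertices decorated by $D$. Its degree is the sum of the degrees of the decorations. Write $d[U]$ for the tree whose root is decorated by $d$ and whose subtrees form the forest $U$.

The Hopf algebra $\mathcal F_D$ of [F02] has the forests as a basis. Its product is concatenation, and $\Delta(U)=\sum_I U|_I\otimes U|_{I^c}$, where $I$ runs over the sets of vertices closed under taking descendants. Thus
$$\Delta(d[U])=d[U]\otimes1+\sum U_{(1)}\otimes d[U_{(2)}].\tag{2.1}$$
Every non-empty forest is uniquely of the form $U\,d[V]$. So the Hilbert series of $\mathcal F_D$ is the unique solution of $h=1+D(q)h^2$, where $D(q)$ counts $D$ by degree.

A vertex $a$ is **left** of another vertex $b$ if neither is an ancestor of the other and $a$ comes first in the planar order. A **picture** $U\to V$ is a decoration-preserving bijection $f$ of vertices such that $f(a)$ is left of $f(b)$ whenever $a$ is a proper descendant of $b$, and such that $f^{-1}$ has the same property. Let $\langle U,V\rangle$ be the number of pictures.

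The next result is Foissy's [F02]. We include a proof over $\mathbb Z$.

**Proposition 2.1.** *This is a unimodular symmetric Hopf pairing. The basis $\{E_U\}$ dual to the forests has the properties in Theorem 1.1(3), a forest being read as a word of trees. In particular, $\mathcal F_D$ is free and cofree.*

*Proof.* Symmetry is clear. If $f:U_1U_2\to V$ is a picture, then $I=f(U_1)$ is closed under descendants. Conversely, for any such $I$, two pictures $U_1\to V|_I$ and $U_2\to V|_{I^c}$ combine to a picture. Hence $\Phi(U)=\sum_V\langle U,V\rangle V^*$ defines a Hopf morphism $\mathcal F_D\to\mathcal F_D^*$.

A picture defined on $d[U]$ sends the root to an isolated last vertex. So $\Phi(d[U])$ is obtained from $\Phi(U)$ by the linear map $V^*\mapsto(V\,d[\emptyset])^*$.

We show that $(V\,d[W])^*$ is in the image of $\Phi$, by induction on the degree and then on the degree of the last tree. The product $W^*\cdot(V\,d[\emptyset])^*$ is in the image. Its terms correspond to pairs $(U,I)$ with $U|_I=W$ and $U|_{I^c}=V\,d[\emptyset]$. The last tree of $U$ either lies in $I$ or equals $d[W']$ with $W'\subseteq I$. So one term is $(V\,d[W])^*$, and all the others have a smaller last tree. Thus $\Phi$ is onto, hence bijective.

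The assertions on the coproduct and product of the $E_U$ follow by duality. By (2.1), $\mathcal S(d[U])=-\sum\mathcal S(U_{(1)})\,d[U_{(2)}]$. By induction, a forest with $k$ trees can occur in the antipode of a forest only with sign $(-1)^k$. Transposing gives the last property. $\square$

## 3. Axioms for forest bases and rigidity

### 3.1. Axioms for the forest basis

Let $\mathcal H$ be a Hopf algebra with a homogeneous basis $\{F_x:x\in X\}$, where $F_\emptyset=1$. We ask first for a degree-additive bilinear map $\prec\,:\mathcal H_+\times\mathcal H\to\mathcal H_+$ with $a\prec1=a$. For $a,b\in\mathcal H_+$ put
$$a\succ b=ab-a\prec b,\qquad \rho(a)=\Delta(a)-a\otimes1=\sum a'\otimes a''.$$

- **(D1)** $(a\prec b)\prec c=a\prec(bc)$ and $(a\succ b)\prec c=a\succ(b\prec c)$.
- **(D2)** $\rho(a\prec b)=\sum a'b_{(1)}\otimes(a''\prec b_{(2)})$.

We ask next for degree-additive operations $x\backslash y$ and $x\triangleleft y$ on $X$, the second defined for $x\ne\emptyset$.

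- **(X1)** The operation $\backslash$ is associative with unit $\emptyset$. Whenever both sides are defined, $x\triangleleft\emptyset=x$, $(x\triangleleft y)\triangleleft z=x\triangleleft(y\backslash z)$ and $(x\backslash y)\triangleleft z=x\backslash(y\triangleleft z)$.
- **(X2)** Let $\circ$ be either operation. If $x\circ y=x'\circ y'$ and $\deg y\le\deg y'$, then $x=x'\circ z$ and $y'=z\backslash y$ for some $z$.
- **(X3)** If $x\triangleleft y=z\backslash z'$ with $z'\ne\emptyset$, then $x=z\backslash x'$ for some $x'\neq\emptyset$.
- **(X4)** There is a map $\omega$ from each $X_n$ to a totally ordered set with the following property for $x,y\neq\emptyset$. The difference $F_xF_y-F_{x\backslash y}$ involves only $F_z$ with $\omega(z)>\omega(x\backslash y)$, and $F_x\prec F_y-F_{x\triangleleft y}$ involves only $F_z$ with $\omega(z)>\omega(x\triangleleft y)$.

**Definition 3.1.** A non-empty element is **connected** if it is not $x\backslash y$ with $x,y\neq\emptyset$. An **atom** is a connected element that is not $x\triangleleft y$ with $y\ne\emptyset$. For an atom $a$, set
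$$p_a=\sum_{k\ge1}(-1)^{k-1}\sum a_k\prec(a_{k-1}\cdots a_1),\quad\text{where }\ \Delta_+^{[k]}(F_a)=\sum a_1\otimes\cdots\otimes a_k.\tag{3.1}$$
For forests decorated by atoms, set
$$B_\emptyset=1,\qquad B_{U\,a[V]}=B_U\cdot(p_a\prec B_V).\tag{3.2}$$

**Theorem 3.2.** *Assume (D1)–(D2) and (X1)–(X4), and let $D$ be the set of atoms. Then $U\mapsto B_U$ is a Hopf isomorphism $\mathcal F_D\to\mathcal H$. For each $D'\subseteq D$, the image of $\mathcal F_{D'}$ is closed under $\prec$.*

### 3.2. Rigidity

We now drop all the axioms above. For a free and cofree Hopf algebra $\mathcal H$, let $m_n(\mathcal H)\geq 0$ be the greatest common divisor of the entries of a matrix of the natural map $\operatorname{Prim}_n\to\mathcal H_n/A_n$. Equivalently, it is the gcd of all $\phi(p)$, where $p\in\operatorname{Prim}_n$ and $\phi:\mathcal H_n\to\mathbb Z$ is linear and vanishes on $A_n$.

**Theorem 3.3.** *Let $\mathcal H$ and $\mathcal H'$ be free and cofree, with the same ranks in degrees at most $N$, where $N\le\infty$. Suppose that either*

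- *the base ring is a field, or*
- *the base ring is $\mathbb Z$ and $m_n(\mathcal H)\in\{0,1,2,3,4,6\}$ for all $n\le N$.*

*Then $\mathcal H_{\langle N\rangle}\cong\mathcal H'_{\langle N\rangle}$. In particular, $\mathcal H\cong\mathcal H'$ when $N=\infty$.*

**Proposition 3.4.** *For every $D$ and $n$ we have $m_n(\mathcal F_D)\le3$.*

**Corollary 3.5.** *Under the hypotheses of Theorem 1.1, $\mathcal H\cong\mathcal F_D$, where $D(q)=(h-1)/h^2$. Consequently Theorem 1.1 holds.*

*Proof.* The algebra $\mathcal F_D$ has Hilbert series $h$. Apply Theorem 3.3 with Proposition 3.4, and then Proposition 2.1. $\square$

**Theorem 3.6.** *There are two non-isomorphic free and cofree Hopf algebras over $\mathbb Z$ with the same Hilbert series $1+q+2q^2+5q^3+14q^4+36q^5+\cdots$, at least one of which is not self-dual.*

### 3.3. Axioms on $\mathfrak S\mathsf{Sym}$, $\mathsf{WQSym}$ and $\mathsf{PQSym}$

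These algebras have bases indexed by permutations, packed words and parking words. A word is **parking** if its $i$-th smallest letter is at most $i$ for every $i$. For $\mathsf{WQSym}$ we use the basis dual to the $Q$ basis, as in [BGLPV, Section 5.3].

In each case $F_xF_y$ is the sum over the shuffles of $x$ with a shifted copy of $y$. The shift is $\max x$ for packed words and $\deg x$ for parking words. In $\mathsf{WQSym}$ and its subalgebra $\mathfrak S\mathsf{Sym}$, the coproduct cuts a word into two factors with no common letter and packs them. In $\mathsf{PQSym}$ it cuts anywhere and parkizes the factors [NT07].

Let $F_x\prec F_y$ be the sum over the shuffles that end with the last letter of $x$. Let $x\backslash y$ and $x\triangleleft y$ be obtained by inserting the shifted copy of $y$ just after, respectively just before, the last letter of $x$. We call this copy of $y$ the **block**.

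**Proposition 3.7.** *These three algebras satisfy (D1)–(D2) and (X1)–(X4).*

*Proof.* Axioms (D1) and (D2) are the known dendriform relations [F07, NT07, M24]. They come from associativity and the compatibility of product and coproduct, which hold shuffle by shuffle, on sorting the terms by the origin of the last letter. Axiom (X1) is immediate.

A block consists of all the letters above some threshold, so any two blocks of a word are nested. In (X2) the two blocks end at the same position. Hence the smaller is a suffix of the larger, and $z$ is the remaining prefix. In (X3) the block $z'$ contains the last position and the block $y$ does not. Hence $y$ lies strictly inside $z'$, and $x'$ is obtained by deleting it.

The words $z$ and $x'$ belong to the family. This is clear for packed words and permutations. If $j$ letters of a parking word of length $n$ exceed $n-j$, then the other letters form a parking word, and so do these $j$ letters after subtracting $n-j$.

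For (X4), let $\omega(x)=x$, ordered lexicographically. At the first position where another shuffle differs from the leading one, it has a letter of the shifted $y$ in place of a letter of $x$. $\square$

## 4. Forest basis for planar trees

The basis of $\mathsf{TSym}$ is indexed by planar trees whose internal nodes have at least two children. The degree is the number of leaves minus one. The product $F_sF_t$ is the sum over all ways to split $t$ allowably and graft the pieces on the leaves of $s$. The coproduct is the sum over allowable splittings into two pieces [BGLPV, Section 4.1].

Let $F_s\prec F_t$ collect the terms in which nothing is grafted on the last leaf of $s$. Let $s\backslash t$ and $s\triangleleft t$ be obtained by grafting all of $t$ on the last, respectively the next-to-last, leaf of $s$.

**Proposition 4.1.** *The algebra $\mathsf{TSym}$ satisfies the axioms. Its atoms are the trees in which the last two children of the root are leaves.*

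*Proof.* Forgetting labels is a surjective Hopf morphism $\mathsf{STSym}\to\mathsf{TSym}$ [BGLPV, Section 5.2], and it preserves $\prec$. So (D1) and (D2) follow from Theorem 5.1 below. Axiom (X1) is clear.

A non-empty block is now a full subtree containing the next-to-last leaf, so two blocks are again nested. In (X2) they have the same last leaf, and $z$ is the larger block with the smaller pruned off. In (X3) only $z'$ contains the last leaf, and $x'$ is $z'$ with $y$ pruned off.

For (X4), let $\omega$ be the sequence of depths of the leaves, ordered lexicographically. In a term other than the leading one, the first non-empty piece is grafted on an earlier leaf of $s$, say the $j$-th. The first $j-1$ depths then agree with those of the leading term, and the $j$-th is larger.

Finally, a tree is connected exactly when the last child of its root is a leaf. Such a tree is $s\triangleleft t$ with $t\neq\emptyset$ exactly when the preceding child is an internal node. $\square$

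## 5. Forest basis for generalized Stirling permutations

Generalized Stirling permutations are the packed words that avoid $212$. By [BGLPV, Section 5.3], there is a Hopf projection $\Pi:\mathsf{WQSym}\to\mathsf{STSym}$ that sends $F_u$ to $F_u$ if $u$ avoids $212$, and to $0$ otherwise.

**Theorem 5.1.** *The algebra $\mathsf{STSym}$ satisfies the axioms, and its atoms are the $212$-avoiding atoms of $\mathsf{WQSym}$. The maps*
$$\mathsf{STSym}\to\mathsf{STSym}^*,\quad B_U\mapsto\sum_V\langle U,V\rangle B_V^*,\qquad\qquad\mathsf{STSym}\to\mathsf{WQSym},\quad B_U\mapsto B_U$$
*are respectively a Hopf isomorphism and a Hopf embedding that is a section of $\Pi$.*

*Proof.* An occurrence of $212$ in $u$ or $v$ survives in every shifted shuffle. So $\prec$ descends to $\mathsf{STSym}$, together with (D1) and (D2). Each of $u\backslash v$ and $u\triangleleft v$ avoids $212$ if and only if both $u$ and $v$ do. Hence (X1)–(X4) are inherited from Proposition 3.7, and the atoms are as stated.

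By Theorem 3.2, the first map is the isomorphism $\Phi$ of Proposition 2.1, and the second is an inclusion $\mathcal F_{D'}\subseteq\mathcal F_D$. Since $\Pi$ commutes with every operation in (3.1) and (3.2), the second map is a section. $\square$

**Example 5.2.** The words $1$ and $11$ are atoms, with $p_1=F_1$ and $p_{11}=F_{11}$. In both algebras $F_1\prec F_{11}=F_{221}$. The product $F_1F_{11}$ is $F_{122}+F_{221}$ in $\mathsf{STSym}$, and it has the extra term $F_{212}$ in $\mathsf{WQSym}$. So the embedding sends $F_{122}$ to $F_{122}+F_{212}$.

## 6. Forest basis for parking functions

### 6.1. The axioms on $\mathsf{PSym}$

In [BGLPV] a **parking function** is a pair $(\sigma,t)$ of a permutation and a binary tree of the same degree $n$, with $\operatorname{Des}(t)\subseteq\operatorname{Des}(\sigma)$. Here $i<n$ lies in $\operatorname{Des}(t)$ when the $(i+1)$-th leaf is a right child. The $i$-th internal node of $t$ in in-order is labeled $\sigma(i)$. The product and coproduct are given by splitting and grafting, with labels shifted or standardized.

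We define $\prec$, $\backslash$ and $\triangleleft$ as in Section 4, the grafted nodes receiving the largest labels. Both $f\backslash g$ and $f\triangleleft g$ index terms of $F_fF_g$, so they are parking functions.

**Proposition 6.1.** *The algebra $\mathsf{PSym}$ satisfies the axioms.*

*Proof.* Represent $t$ by any of its increasing labelings. Both components of $(\sigma,t)$ are then permutations, which are shuffled and cut at the same positions. So (D1) and (D2) follow as in Proposition 3.7, and so does (X4) with $\omega(\sigma,t)=\sigma$. Axiom (X1) is clear.

A block is a full subtree carrying the largest labels, and the proof of Proposition 4.1 produces labeled trees $z$ and $x'$ as in (X2) and (X3). They are parking functions, because $z$ is the left part of a splitting of $y'$ and $x'$ is the right part of a splitting of $x$. $\square$

### 6.2. The isomorphism with $\mathsf{PQSym}$

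Let $c_i$ be the number of internal nodes of $t$ that precede the $i$-th leaf in preorder. The sequence $c_1\le\cdots\le c_n$, with $i\le c_i\le n$, is the usual encoding of $t$ by a Dyck path. Moreover $c_i=c_{i+1}$ exactly when $i\in\operatorname{Des}(t)$.

Let $\beta(\sigma,t)$ be the word with the letter $n+1-c_i$ in position $n+1-\sigma(i)$. Then $\beta$ is a bijection from parking functions to parking words; it is the bijection of [BGLPV, Section 6.1] followed by reversal. The sequence $c$ of $g\backslash f$ is that of $g$, followed by that of $f$ shifted by $\deg g$. Therefore $\beta(g\backslash f)=\beta(f)\backslash\beta(g)$, and $\beta$ preserves connectedness.

The map $\beta$ does not preserve $\triangleleft$, so we obtain a second operation
$$f\blacktriangleleft g=\beta^{-1}\big(\beta(f)\triangleleft\beta(g)\big).$$
Its underlying tree is that of $g\backslash f$. The label $1$ of $f$ is kept, the labels of $g$ are raised by $1$, and the other labels of $f$ are raised by $\deg g$.

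**Lemma 6.2.** *We have $(f\triangleleft g)\blacktriangleleft g'=(f\blacktriangleleft g')\triangleleft g$. If $f\triangleleft g=f'\blacktriangleleft g'$, then $f=e\blacktriangleleft g'$ and $f'=e\triangleleft g$ for some parking function $e$.*

*Proof.* The two sides of the identity have the same tree by (X1). On both sides the labels are used in the following order: the smallest label of $f$, then $g'$, then the rest of $f$, then $g$.

For the second claim we may assume $g\ne\emptyset$. The copies of $g$ and $f'$ are full subtrees containing the next-to-last leaf, and only $f'$ contains the last leaf. So $g$ lies strictly inside $f'$, where it carries the largest labels. Let $e$ be $f'$ with $g$ pruned off. It is the right part of a splitting of $f$, hence a parking function, and it satisfies both equations. $\square$

Let $\mathcal E$ be the set of connected parking functions that are neither $f\triangleleft g$ nor $f\blacktriangleleft g$ with $g\neq\emptyset$.

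Apply Lemma 7.1 below to parking words. It shows that the connected parking functions are the elements $e\blacktriangleleft g$ with $\beta(e)$ an atom, each obtained once. By Lemma 6.2, such an element is an atom of $\mathsf{PSym}$ if and only if $e\in\mathcal E$. Symmetrically, the atoms of $\mathsf{PQSym}$ are the words $\beta(e\triangleleft g)$ with $e\in\mathcal E$, each obtained once. So
$$\varphi(e\blacktriangleleft g)=\beta(e\triangleleft g)\qquad(e\in\mathcal E)\tag{6.1}$$
is a degree-preserving bijection between the two sets of atoms. We apply it to a forest vertex by vertex.

**Theorem 6.3.** *The map $B_U\mapsto B_{\varphi(U)}$ is a Hopf isomorphism $\mathsf{PSym}\to\mathsf{PQSym}$ over $\mathbb Z$.*

*Proof.* Combine Theorem 3.2 with Propositions 3.7 and 6.1. $\square$

**Problem 6.4.** Formula (3.1) contains signs. Is there an isomorphism $\mathsf{PSym}\to\mathsf{PQSym}$ with non-negative coefficients in the fundamental bases?

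## 7. Proofs of the general theorems

### 7.1. Proof of the forest basis theorem

**Lemma 7.1.** *Assume (X1)–(X3). Then $x\triangleleft y$ is connected if and only if $x$ is. Every non-empty element is uniquely $y\backslash(a\triangleleft z)$ with $a$ an atom.*

*Proof.* The first claim follows from (X3) and the last identity of (X1).

Write a given element as $y\backslash c$ with $c\ne\emptyset$ of least degree, and write $c=a\triangleleft z$ with $a$ of least degree. By (X1), $c$ is connected and $a$ is an atom.

Suppose $y\backslash c=y'\backslash c'$ with $c,c'$ connected and $\deg c\le\deg c'$. Then (X2) gives $c'=w\backslash c$ and $y=y'\backslash w$, which forces $w=\emptyset$. In the same way, (X2) for $\triangleleft$ gives the uniqueness of $a$ and $z$. $\square$

*Proof of Theorem 3.2.* The map $\rho$ is a left coaction of $\mathcal H$ on $\mathcal H_+$. Write its iterates on $F_a$ as $\sum\cdots\otimes a_{-1}\otimes a_0$. Takeuchi's formula for the opposite algebra says that $\mathcal S^{-1}(b)=\sum_k(-1)^k\sum b_k\cdots b_1$ for $b\in\mathcal H_+$. Hence $p_a=\sum a_0\prec\mathcal S^{-1}(a_{-1})$, and (D2) gives
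$$\rho(p_a)=\sum a_{-1}\mathcal S^{-1}(a_{-2})\otimes\big(a_0\prec\mathcal S^{-1}(a_{-3})\big)=1\otimes p_a .$$
So $p_a$ is primitive. By (D2) again,
$$\Delta(p_a\prec b)=(p_a\prec b)\otimes1+\sum b_{(1)}\otimes(p_a\prec b_{(2)}).$$
Comparing with (2.1), we see by induction that $U\mapsto B_U$ is a Hopf morphism.

Let $I$ be the image of $\mathcal F_{D'}$. We show that $B_U\prec y\in I$ for all $y\in I$, by induction on the number of trees of $U\neq\emptyset$. For one tree, $(p_a\prec B_V)\prec y=p_a\prec(B_Vy)\in I$. Otherwise $B_U=bc$, where $b$ corresponds to the first tree, and (D1) gives
$$(bc)\prec y=b\prec(cy)+b\,(c\prec y)-b\prec(c\prec y)\in I .$$

Now take $D'=D$, and suppose that $I$ contains $\mathcal H_k$ for all $k<n$. Then $I$ contains all $bc$ and $b\prec c$ of degree $n$ with $b,c\in\mathcal H_+$. By (3.1), it contains $F_a$ for each atom $a$ of degree $n$. By (X4) and descending induction on $\omega$, it contains every other $F_x$ of degree $n$. So the morphism is onto.

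By Lemma 7.1 the Hilbert series of $\mathcal H$ satisfies $h=1+D(q)h^2$. The ranks therefore agree, and the morphism is bijective. $\square$

### 7.2. Proof of the rigidity criterion

Put
$$Z_n=\{\zeta\in(\mathcal H_+\otimes\mathcal H_+)_n:(\Delta_+\otimes\mathrm{id})\zeta=(\mathrm{id}\otimes\Delta_+)\zeta\},\qquad C_n=Z_n/\Delta_+(A_n).$$
Both depend only on $\mathcal H_{\langle n-1\rangle}$. We say that $\mathcal H$ is **cofree through degree $n$** if its part of degree at most $n$ is isomorphic to that of a tensor coalgebra.

**Lemma 7.2.** *Let $\mathcal H$ be cofree through degree $n-1$, over $\mathbb Z$ or a field. Consider words in a homogeneous basis of the primitives. Then the reduced deconcatenations of the words of degree $n$ and length at least $2$ form a basis of $Z_n$. Moreover, $\mathcal H$ is cofree through degree $n$ if and only if $\Delta_+(\mathcal H_n)=Z_n$, and in that case the given isomorphism extends to degree $n$.*

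*Proof.* A basis of $(\mathcal H_+\otimes\mathcal H_+)_n$ consists of the words with one marked cut. The equation defining $Z_n$ says that the coefficient does not depend on the cut. This proves the first claim and the "only if" part.

Conversely, send each word of length at least $2$ to an element of $\mathcal H_n$ with the same reduced coproduct. These elements, together with a basis of $\operatorname{Prim}_n$, form a basis of $\mathcal H_n$. $\square$

The following fact about generating tuples is classical; compare [DG99].

**Lemma 7.3.** *Let $C=\bigoplus_{i=1}^r\mathbb Z/d_i$, with $d_1\mid\cdots\mid d_r$ and $d_1\in\{0,1,2,3,4,6\}$. Then $GL_r(\mathbb Z)$ acts transitively on the generating $r$-tuples of $C$.*

*Proof.* For $r=1$, the only generators are $\pm1$.

Let $r\ge2$, and let $(g_1,\dots,g_r)$ generate. Euclid's algorithm brings their last coordinates to $(0,\dots,0,c)$, with $c$ a unit of $\mathbb Z/d_r$. Elementary operations then turn the final pair $(0,c)$ into $(1,c)$, $(1,0)$ and $(0,1)$.

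Let $C'$ be the sum of the first $r-1$ factors. Since $d_rg_r=0$, we have $C=C'\oplus\langle g_r\rangle$, and so $g_1,\dots,g_{r-1}$ generate $C'$. By induction we can make them the standard generators. Subtracting multiples of them from $g_r$ makes it standard too. $\square$

*Proof of Theorem 3.3.* Let $G_n$ and $G'_n$ be spanned by the free generators of degree $n\leq N$. They have the same rank $r$, since the Hilbert series determines it.

Suppose that we have a Hopf isomorphism $f:\mathcal H_{\langle n-1\rangle}\to\mathcal H'_{\langle n-1\rangle}$. It identifies the two modules $C_n$. By Lemma 7.2, $\Delta_+$ induces surjections $G_n\to C_n$ and $G'_n\to C_n$.

We claim that some isomorphism $\alpha:G_n\to G'_n$ commutes with these surjections. Over a field this is linear algebra. Over $\mathbb Z$, observe that
$$C_n\cong\mathcal H_n/(A_n+\operatorname{Prim}_n)$$
is the cokernel of $\operatorname{Prim}_n\to\mathcal H_n/A_n$. If $r>0$, the Smith normal form writes it as in Lemma 7.3 with $d_1=m_n(\mathcal H)$. That lemma gives $\alpha$.

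For each $g$ in a basis of $G_n$, choose a decomposable element $a_g\in\mathcal H'_n$ with
$$\Delta_+(\alpha(g))-(f\otimes f)\Delta_+(g)=\Delta_+(a_g),$$
and put $f(g)=\alpha(g)-a_g$. By freeness this extends $f$ to an algebra isomorphism $\mathcal H_{\langle n\rangle}\to\mathcal H'_{\langle n\rangle}$. It commutes with $\Delta$ on generators, hence everywhere. The result follows by induction. $\square$

### 7.3. Proof of the bound for forests

*Proof of Proposition 3.4.* First let $D=\{\bullet\}$, with $\bullet$ of degree $1$. By Theorem 3.2 and Proposition 3.7, $\mathcal F_\bullet$ is a Hopf subalgebra of $\mathfrak S\mathsf{Sym}$ that contains $F_1$ and is closed under $\prec$ and $\succ$.

The form $(F_\sigma,F_\tau)=\delta_{\sigma,\tau^{-1}}$ is a Hopf pairing on $\mathfrak S\mathsf{Sym}$ [MR95]. If $p\in\mathcal F_\bullet$ is primitive of degree $k$, then $(\,\cdot\,,p)$ vanishes on products. So $m_k(\mathcal F_\bullet)$ divides $(p,p)$.

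Put $Lp=p\succ F_1-F_1\prec p$. If $p$ is primitive, then by (D2) both terms have reduced coproduct $p\otimes F_1$, and so $Lp$ is primitive. Explicitly, $LF_\sigma=F_{\sigma\oplus1}-F_{\sigma\ominus1}$, where $\oplus1$ appends a new largest letter and $\ominus1$ appends a new smallest letter.

Let $\partial$ delete the first letter of a permutation if that letter is the largest, and give $0$ otherwise. The permutation $\sigma\oplus1$ fixes its last point, while $\tau\ominus1$ does not. Also, $\sigma\ominus1$ and $\tau\ominus1$ are mutually inverse exactly when $\sigma$ and $\tau$ begin with their largest letters and the remaining words are mutually inverse. Hence
$$(Lp,Lp)=(p,p)+(\partial p,\partial p),\qquad\partial Lp=-(\partial p)\ominus1 .$$

Starting from $F_1$, each $\partial L^jF_1$ is a decreasing permutation up to sign. So $(L^{k-1}F_1,L^{k-1}F_1)=k$, and $m_k(\mathcal F_\bullet)$ divides $k$.

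Now start from
$$p=F_1F_{12}-F_{12}F_1=F_{213}+F_{231}-F_{132}-F_{312}.$$
This element lies in $\mathcal F_\bullet$ because $F_{12}=F_1\succ F_1$, and it is primitive because $\Delta_+F_{12}=F_1\otimes F_1$. We have $(p,p)=0$ and $\partial p=-F_{12}$. For $j\ge1$, the element $\partial L^jp$ is, up to sign, the permutation $(j+1)(j+2)\,j\cdots1$, which is not an involution. Thus $(L^jp,L^jp)=1$ for all $j\ge1$, and $m_k(\mathcal F_\bullet)=1$ for all $k\ge4$.

Finally let $D$ be arbitrary. If there is no forest of degree $n$, then $m_n=0$. Otherwise choose $d_1,\dots,d_k\in D$ of total degree $n$. Let a bar denote the operation of forgetting decorations. A picture of undecorated forests transports decorations uniquely, so
$$\sum_{V:\ \bar V=W}\langle U,V\rangle=\langle\bar U,W\rangle .$$
Thus $\Phi$ intertwines $U\mapsto\bar U$ with $V^*\mapsto\bar V^*$, and forgetting decorations sends $E_V$ to $E_{\bar V}$.

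The primitives are spanned by the $E_T$ with $T$ a tree. Decorating each tree by $d_1,\dots,d_k$, we can lift every primitive of degree $k$ in $\mathcal F_\bullet$ to a primitive of degree $n$ in $\mathcal F_D$. A functional vanishing on products pulls back to another such functional. Hence $m_n(\mathcal F_D)$ divides $m_k(\mathcal F_\bullet)\in\{1,2,3\}$. $\square$

### 7.4. Proof of the failure of self-duality

We use two standard facts [MM65]. In characteristic $0$, a connected cocommutative Hopf algebra is generated by its primitives. The primitives of a free algebra on primitive generators form the free Lie algebra in characteristic $0$, and the free restricted Lie algebra in characteristic $p$. A basis of the latter consists of the $p^e$-th powers, $e\geq0$, of a basis of the free Lie algebra.

Let $\mathcal K$ be the free algebra on generators $x=x_1,x_2,x_3,x_4,r$ of degrees $1,2,3,4,4$. Put $\Delta_+x_n=\sum_{0<i<n}x_i\otimes x_{n-i}$. Then the elements
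$$y=2x_2-x^2,\qquad z=[x,x_2],\qquad\psi=3x_3-3xx_2+x^3$$
are primitive. Setting $\Delta_+r=y\otimes y$ makes $\mathcal K$ a cocommutative Hopf algebra.

Let $\mathcal B$ be obtained from $\mathcal K$ by freely adjoining $w$ of degree $3$ and $v_1,v_2,v_3$ of degree $4$, with
$$\Delta_+w=x\otimes y,\quad\Delta_+v_1=x\otimes z,\quad\Delta_+v_2=x\otimes\psi,\quad\Delta_+v_3=x\otimes w+x_2\otimes y .$$
This coproduct is coassociative on generators, so $\mathcal B$ is a Hopf algebra. Its ranks in degrees $0,\dots,5$ are $1,1,2,5,14,28$.

**Lemma 7.4.** *The algebra $\mathcal B$ is cofree through degree $4$.*

*Proof.* We apply Lemma 7.2, writing words with bars. The longest words occurring in $\Delta_+b$ are read from the last non-zero iterate of $\Delta_+$ on $b$, and they are shuffled under products.

In degree $2$, the element $x_2$ gives $x|x$, and $\operatorname{Prim}_2=\mathbb Zy$.

In degree $3$, the elements $x_3$, $w$ and $xy-w$ have longest words $x|x|x$, $x|y$ and $y|x$. So $\operatorname{Prim}_3$ has rank $2$. The coefficients of $x_2x$ and $x^3$ show that $z,\psi$ span a direct summand, so they form a basis of it.

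In degree $4$ there are nine words of length at least $2$. The elements $x_4$, $v_3$, $xw$ and $x_2y$ have longest parts
$$x|x|x|x,\qquad x|x|y,\qquad 2\,x|x|y+x|y|x,\qquad x|x|y+x|y|x+y|x|x .$$
The elements $r$, $v_1$, $xz-v_1$, $v_2$ and $x\psi-v_2$ give the five words of length $2$. By unitriangularity, $\Delta_+$ maps onto $Z_4$. $\square$

**Lemma 7.5.** *The module $N=\operatorname{Prim}_5(\mathcal B)$ has rank $7$. The primitives of degree $5$ in $\mathcal B\otimes\mathbb F_p$ are $N/pN$ for $p\ne3,5$, and $N/pN\oplus\mathbb F_p\xi_p$ for $p=3,5$, where*
$$\xi_3=[x,v_2],\qquad\xi_5=x^5 .$$

*Proof.* Work over any field, and let
$$a=a_0+a_1+\sum_{i=1}^3(\mu_ixv_i+\nu_iv_ix)$$
be primitive, where $a_0\in\mathcal K_5$ and
$$a_1=c_1x^2w+c_2xwx+c_3wx^2+c_4x_2w+c_5wx_2 .$$
The terms of $\Delta_+a$ containing $v_i$ give $\nu_i=-\mu_i$.

The terms containing $w$ consist of $\mu_3\,x\otimes[x,w]$ and a symmetric tensor coming from $a_1$. So $\mu_3=0$. The coefficients of $x^2\otimes w$, $x_2\otimes w$ and $x\otimes xw$ then give
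$$c_1+c_2+c_3=c_4+c_5=2c_1+c_2+c_4=0 .$$
That is, $a_1=c_1[x,[x,w]]+c_4([x_2,w]-[x,w]x)$. For such $a_1$ all terms containing $w$ vanish.

Using $[x,y]=2z$, we are left with
$$0=\Delta_+a_0-c_4\,z\otimes y+x\otimes\Big(c_4\big([x_2,y]-2zx\big)+(2c_1+\mu_1)[x,z]+\mu_2[x,\psi]\Big).$$
The tensor $\Delta_+a_0$ is symmetric, while the remaining terms have bidegrees $(3,2)$ and $(1,4)$. So $a_0$ is primitive and the remaining terms vanish. Hence $c_4=0$. Since $[x,\psi]=3([x,x_3]-xz)$, we also get $3\mu_2=0$ and $\mu_1=-2c_1$. The primitives of degree $5$ are therefore exactly the elements
$$a_0+c_1\big[x,[x,w]-2v_1\big]+\mu_2[x,v_2],\qquad a_0\text{ primitive},\quad3\mu_2=0 .$$

It remains to treat $\mathcal K$. The component of least word length in a primitive is itself primitive for the coproduct that makes every generator primitive. The free Lie algebra on our five generators has dimension $6$ in degree $5$, with Lyndon words
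$$xx_4,\quad xr,\quad x_2x_3,\quad xxx_3,\quad xx_2x_2,\quad xxxx_2 .$$
So the space of primitives $a_0$ has dimension at most $6$, or at most $7$ in characteristic $5$. Over $\mathbb Q$ the generators may be replaced by primitive ones. There the dimension is exactly $6$, and every $a_0$ is a sum of commutators.

Thus $N$ has rank $7$, and the monomials $x^5$ and $xv_2$ do not occur in its elements. Being a kernel, $N$ is a direct summand of $\mathcal B_5$. So $N/pN$ has dimension $7$ in $\mathcal B_5\otimes\mathbb F_p$, and for $p=3,5$ it does not contain the primitive element $\xi_p$. The upper bounds finish the proof. $\square$

*Proof of Theorem 3.6.* We construct two algebras and separate them by an invariant.

*Construction.* By Lemmas 7.2 and 7.4, the primitives of $\mathcal B$ have ranks $1,1,2,5$ in degrees $1,\dots,4$, and $Z_5$ has rank $28$. So $\Delta_+:\mathcal B_5\to Z_5$ is a map between free modules of equal rank, with cokernel $C_5$. As $Z_5$ is a direct summand of $(\mathcal B_+\otimes\mathcal B_+)_5$, Lemma 7.5 describes the kernel of this map modulo each prime. It follows that $C_5\cong\mathbb Z^7\oplus T$, where $T$ is cyclic of order $3^i5^j$ with $i,j\geq1$.

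Choose $\zeta_1,\dots,\zeta_8\in Z_5$ generating $C_5$, with $\zeta_8$ generating $T$. Since $|T|$ is odd, $\zeta_1,\dots,\zeta_7,2\zeta_8$ also generate $C_5$. Adjoin to $\mathcal B$ free generators $e_1,\dots,e_8$ of degree $5$ whose reduced coproducts form the first list. Separately, adjoin $e'_1,\dots,e'_8$ using the second list.

In each degree $n>5$, continue by adjoining free generators whose reduced coproducts span $Z_n$. Add primitive generators as needed to keep the two numbers of generators equal. By Lemma 7.2 we obtain free and cofree Hopf algebras $\mathcal H$ and $\mathcal H'$ with the same Hilbert series, whose ranks begin $1,1,2,5,14,36$.

*An invariant.* Let $\mathcal L$ be any free and cofree Hopf algebra whose ranks begin in this way. Theorem 3.3 and Proposition 3.4 give
$$\mathcal L_{\langle4\rangle}\cong(\mathcal F_\bullet)_{\langle4\rangle}\cong\mathcal H_{\langle4\rangle}=\mathcal B .$$
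Hence $N=\operatorname{Prim}_5\cap A_5$ has rank $7$. The module $\operatorname{Prim}_5$ has rank $36-28=8$, and $M=\operatorname{Prim}_5/N$ embeds in the free module $\mathcal L_5/A_5$. So $M$ is infinite cyclic. Choose generators $\pi$ of $M$ and $x$ of $\mathcal L_1$.

Since $\mathcal L$ is cofree, the primitives of $\mathcal L\otimes\mathbb F_p$ are the reductions of integral primitives. Put $\xi_5=x^5$ modulo $5$. Put $\xi_3=[x,v]$, where $v\in\mathcal L_4\otimes\mathbb F_3$ is any element with $\Delta_+v=x\otimes x^3$. In $\mathcal B$ we may take $v=v_2$, because $\psi\equiv x^3\pmod3$. By Lemma 7.5, $\xi_p$ has non-zero class in $M/pM$. The class of $\xi_3$ does not depend on $v$, because two choices differ by a primitive and $[x,\operatorname{Prim}_4]\subseteq N$.

There is thus a unique $\lambda\in(\mathbb Z/15)^\times$ with $\pi=\lambda\xi_p$ in $M/pM$ for both $p=3$ and $p=5$. Changing the sign of $\pi$ changes the sign of $\lambda$. Changing the sign of $x$ negates both $\xi_3$ and $\xi_5$, with the same effect. Therefore
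$$\lambda(\mathcal L)\in(\mathbb Z/15)^\times/\{\pm1\}$$
is an isomorphism invariant.

*Comparison.* Let $\theta:\mathcal L'\to\mathcal L$ be a map between two such algebras, defined in degrees at most $5$ and compatible with products and coproducts. Suppose it is bijective in degrees at most $4$, and injective with image of index $2$ in degree $5$. It induces isomorphisms on $N$ and on $\mathcal L_5/\operatorname{Prim}_5\cong Z_5$. So it has index $2$ on $M$, and it sends $\pi'$ to $\pm2\pi$. Taking $x=\theta(x')$, it also sends the class of $\xi'_p$ to that of $\xi_p$. Hence $\lambda(\mathcal L')=2\lambda(\mathcal L)$.

This applies to the map from $\mathcal H'$ to $\mathcal H$ that fixes $\mathcal B$, sends $e'_i$ to $e_i$ for $i\le7$, and sends $e_8'$ to $2e_8$. It also applies to the transpose of this map. Therefore
$$\lambda(\mathcal H')=2\lambda(\mathcal H),\qquad\lambda(\mathcal H^*)=2\lambda(\mathcal H'^*).$$
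The first equation shows that $\mathcal H\not\cong\mathcal H'$. If both algebras were self-dual, the two equations would give $\lambda(\mathcal H)=4\lambda(\mathcal H)$. This is impossible, since $4\not\equiv\pm1\pmod{15}$. $\square$
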